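\documentclass[11pt,a4paper,twoside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\title{A short construction of invariant $G_2$-instantons on $\mathbb{R}^4 \times S^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Pid}{P_{\mathrm{id}}}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{abstract}
Alonso constructed two 1-parameter families of $\SU(2)^3$-invariant $G_2$-instantons for a class of coclosed $G_2$-structures on $\R^4\times S^3$. We give a short proof of this theorem. A substitution turns the instanton equations into one scalar integral equation, whose operator is a contraction on the whole orbit space. Its fixed point is at once globally defined and smooth at the singular orbit.
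\end{abstract}

\maketitle

\section{Introduction}

Let $\psi$ be the 4-form of a $G_2$-structure on a 7-manifold. A \textit{$G_2$-instanton} is a connection $\theta$ whose curvature satisfies
$$
F_\theta\wedge\psi=0.
$$
Much of the interest in this equation comes from the proposal to extract invariants from its solutions \cite{DT98,DS11}. Symmetric examples on non-compact manifolds are a testing ground for that programme.

On $\R^4\times S^3$ with the Bryant--Salamon metric \cite{BS89}, Clarke \cite{Cla14} found an explicit family of $G_2$-instantons. Lotay and Oliveira \cite{LO18} developed the general invariant theory, in which two homogeneous $\SU(2)$-bundles appear, $P_1$ and $\Pid$. Clarke's family lives on $P_1$. On $\Pid$ they found one global solution and a family of local ones, and Stein and Turner \cite{ST23} showed that a closed interval of the local solutions extends globally. Alonso \cite{Alo23} then obtained both families for all the $\SU(2)^3$-invariant coclosed $G_2$-structures of \cite{Alo22}, which depend on a free function.

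The difficult family is the one on $\Pid$, which is not explicit. In these works it is built in stages. One computes Taylor coefficients at the singular orbit in order to apply Malgrange's theorem on singular initial value problems (\cite{Mal74}, \cite[Theorem 4.7]{FH17}). One then checks the parity conditions for smoothness given by the method of Eschenburg and Wang \cite{EW00}. Finally one continues the local solution by a phase plane argument; in \cite{Alo23} this uses a forward-invariant region, and three parameter values are treated separately. Here we replace these stages by a single application of the contraction principle.

\subsection*{Layout and main results}
Section \ref{sec:prelim} describes the $G_2$-structures and the two bundles. In Section \ref{sec:eqns} we derive the instanton equations and write the connections in gauges that are regular at the singular orbit. In Section \ref{sec:main} we prove the main theorem of \cite{Alo23}.

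\begin{theorem}[{\cite[Theorem 1.1]{Alo23}}]\label{thm:main}
Equip $M=\R^4\times S^3$ with the $\SU(2)^3$-invariant coclosed $G_2$-structure that \cite[Theorem 4.9]{Alo22} associates with a function $A_1$ and a constant $b_0>0$. Then $M$ carries two 1-parameter families of smooth $\SU(2)^3$-invariant $G_2$-instantons with gauge group $\SU(2)$:
\begin{enumerate}[label=(\roman*)]
\item a family $\theta^{x_1}$ on $P_1$, for $x_1\in[0,\infty)$;
\item a family $\theta_{y_0}$ on $\Pid$, for $y_0\in[-1/b_0,1/b_0]$.
\end{enumerate}
\end{theorem}

The idea is to write the two coefficients of the connection as $v/w$ and $cw^2$, with $c$ constant. In a suitable radial coordinate $\rho$ the instanton equations become
$$
(\rho w)'=v,\qquad (hv)'=c^2w^5h',
$$
where $h$ is an increasing function determined by the metric. For $c=0$ these integrate at sight, which gives (i). For (ii), where $c=b_0y_0$, they say that $w$ is an average of $v$, and that $v$ is an average of $1$ and $c^2w^5$. When $|c|\le1$ this averaging preserves the interval $[0,1]$, contracts distances and gains a derivative. Besides calculus and the contraction principle, the proof uses only Whitney's lemma that a smooth even function on $\R$ is a smooth function of $t^2$ \cite{Whi43}.

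Section \ref{sec:unique} is not needed for Theorem \ref{thm:main}. It recovers the local uniqueness results of \cite{Alo23}, confirming that the instantons are the same as those found there. It also shows that for some $G_2$-structures the parameter ranges can be enlarged.

Several ingredients are not new. The ODEs of Lemma \ref{lem:ode} are those of \cite{LO18,Alo23}, and Lemma \ref{lem:ext} is a version of \cite[Lemma 4]{LO18}. We reprove both directly, with quaternion-valued forms as in \cite{BS89,Cla14}. For $c=0$ the substitution is the classical linearisation of a Riccati equation, already used in \cite{Cla14} and akin to the Corrigan--Fairlie--'t~Hooft--Wilczek ansatz \cite{CF77}. Weighting the supremum norm to obtain a global contraction is Bielecki's device \cite{Bie56}. What we have not seen elsewhere is the substitution for $c\ne0$ and the resulting integral equation.

\section{Preliminaries}\label{sec:prelim}

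\subsection{\texorpdfstring{$\R^4\times S^3$}{R4 x S3} and its invariant structures}

We identify $\SU(2)=S^3$ with the unit quaternions, and $\mathfrak{su}(2)$ with $\im\HH$, with basis $T_1,T_2,T_3=i,j,k$. An element $a=(a_1,a_2,a_3)$ of $\SU(2)^3$ acts on $M=\HH\times S^3$ by
$$
a\cdot(z,g)=(a_1z\bar a_3,\;a_1g\bar a_2).
$$
Let $M^*$ be the complement of the singular orbit $\{z=0\}$. On $M^*$ we write $(z,g)=(tg_1,g_1\bar g_2)$ with $t=|z|$ and $g_1,g_2\in\SU(2)$, so that $a$ sends $g_j$ to $a_jg_j\bar a_3$. The forms
$$
\eta^\pm=\tfrac12(\bar g_1dg_1\pm\bar g_2dg_2)=\sum_{i=1}^3T_i\otimes\eta_i^\pm
$$
satisfy $a^*\eta^\pm=a_3\eta^\pm\bar a_3$.

A $G_2$-structure as in Theorem \ref{thm:main} is described by two functions $A=A_1$ and $B=B_1$ of $t$. They are positive for $t>0$ and extend smoothly to $\R$, with
\begin{equation}\label{eq:AB}
A\text{ odd},\quad \dot A(0)=\tfrac12,\qquad B\text{ even},\quad B(0)=b_0>0.
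\end{equation}
Put $e_i=2A\eta_i^+$ and $f_i=2B\eta_i^-$. Omitting wedge signs and writing $e_{23}=e_2e_3$ and so on, the 4-form is
\begin{equation}\label{eq:psi}
\psi=dt\,(e_{123}-e_1f_{23}-e_2f_{31}-e_3f_{12})-e_{23}f_{23}-e_{31}f_{31}-e_{12}f_{12}.
\end{equation}
The condition $d\psi=0$ reads $\frac{d}{dt}(A^2B^2)=AB^2+A^3$, and it determines $B$ from $A$ and $b_0$. We will not use it until Remark \ref{rem:range}.

We now introduce the radial coordinate. Set
\begin{equation}\label{eq:rhoh}
\rho=t^2\exp\int_0^t\Big(\frac1{A}-\frac2\tau\Big)d\tau,\qquad h=\exp\int_0^t\frac{A}{B^2}\,d\tau,
\end{equation}
so that $\dot\rho=\rho/A$ and $\dot h=hA/B^2$. By \eqref{eq:AB} both integrands are smooth and odd. Hence $\rho/t^2$ and $h$ are smooth, positive and even, and by Whitney's lemma they are smooth functions of $t^2$. Since also $\dot\rho>0$ for $t>0$, the map $t^2\mapsto\rho$ is a diffeomorphism from $[0,\infty)$ onto an interval
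$$
I=[0,R),\qquad 0<R\le\infty.
$$
Thus a smooth function of $\rho\in I$ is a smooth function of $|z|^2$, and so is smooth on $M$. If it vanishes at $0$, its quotient by $t^2$ is smooth too. A prime will denote $d/d\rho$. All we need to know about $h$ is that it is smooth on $I$, with $h(0)=1$ and $h'\ge0$.

\subsection{Homogeneous bundles}

Both $P_1$ and $\Pid$ are the product $M\times\SU(2)$. They differ in how the action is lifted:
$$
a\cdot(m,k)=(a\cdot m,\,a_3k)\ \text{ on }P_1,\qquad a\cdot(m,k)=(a\cdot m,\,a_1k)\ \text{ on }\Pid.
$$
The stabiliser $\Delta\SU(2)$ of $(0,1)$ in $\SU(2)^2\times\{1\}$ acts on the fibre by the trivial and by the identity homomorphism respectively, so these are the bundles of \cite{LO18,Alo23}. Over $M^*$ we identify $P_1$ with $\Pid$ by the equivariant map $(m,k)\mapsto(m,g_1k)$. It takes a connection form $\theta$ to
$$
\tilde\theta=g_1\theta\bar g_1-dg_1\,\bar g_1 .
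$$

\section{Invariant connections}\label{sec:eqns}

For real functions $p,q$ of $t>0$, consider the connection
\begin{equation}\label{eq:theta}
\theta=p\,\eta^++q\,\eta^-
\end{equation}
on $P_1|_{M^*}$. It is $\SU(2)^3$-invariant, because $a^*\theta=a_3\theta\bar a_3$. In the notation of \cite{Alo23}, $p=A_1x$ and $q=B_1y$, and the parameter $y_0$ is $q(0)/b_0$.

\subsection{\texorpdfstring{$G_2$}{G2}-instanton equations}

\begin{lemma}\label{lem:ode}
The connection \eqref{eq:theta} is a $G_2$-instanton on $M^*$ if and only if
\begin{equation}\label{eq:ode}
\rho p'=p(1-p)+\frac{\rho h'}{h}\,(q^2-p),\qquad \rho q'=2q(p-1).
\end{equation}
\end{lemma}

\begin{proof}
The forms $\mu=\eta^+\pm\eta^-$ satisfy $d\mu=-\mu\wedge\mu$. Hence $F_\theta=d\theta+\theta\wedge\theta$ equals
$$
dt\,(\dot p\,\eta^++\dot q\,\eta^-)+(p^2-p)\,\eta^+\eta^++(q^2-p)\,\eta^-\eta^-+q(p-1)(\eta^+\eta^-+\eta^-\eta^+).
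$$
Twice its $T_1$-component is
$$
\frac{\dot p}{A}\,dt\,e_1+\frac{p^2-p}{A^2}\,e_{23}+\frac{q^2-p}{B^2}\,f_{23}+\frac{\dot q}{B}\,dt\,f_1+\frac{q(p-1)}{AB}\,(e_2f_3+f_2e_3).
$$
The products of these six monomials with \eqref{eq:psi} are, in order, $-U,-U,U,-W,W,W$, where $U=dt\,e_{123}f_{23}$ and $W=dt\,e_{23}f_{123}$. The other components follow by permuting the indices cyclically. So $F_\theta\wedge\psi=0$ is equivalent to
$$
A\dot p=p(1-p)+\frac{A^2}{B^2}(q^2-p),\qquad A\dot q=2q(p-1).
$$
By \eqref{eq:rhoh}, $A\,d/dt=\rho\,d/d\rho$ and $A^2/B^2=\rho h'/h$.
\end{proof}

\subsection{Extension to the singular orbit}

\begin{lemma}\label{lem:ext}
Let $p,q$ be smooth functions on $I$. If $p(0)=q(0)=0$, then $\theta$ extends to a smooth connection on $P_1$. If $p(0)=1$, then it extends to a smooth connection on $\Pid$.
\end{lemma}

\begin{proof}
The form $\beta=\frac12dg\,\bar g$ is smooth on $M$, and equals $g_1\eta^-\bar g_1$ on $M^*$. Since $\theta=p\,\bar g_1dg_1+(q-p)\eta^-$ and $z=tg_1$, we have
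\begin{equation}\label{eq:gauges}
\theta=\frac{p}{t^2}\im(\bar z\,dz)+\frac{q-p}{t^2}\,\bar z\beta z,\qquad
\tilde\theta=\frac{p-1}{t^2}\im(dz\,\bar z)+(q-p)\,\beta.
\end{equation}
In the first case the coefficients of $\theta$ are smooth on $M$, and in the second case those of $\tilde\theta$ are.
\end{proof}

By continuity the extension is invariant, and it is a $G_2$-instanton if \eqref{eq:ode} holds.

\section{\texorpdfstring{$\SU(2)^3$}{SU(2)3}-invariant instantons}\label{sec:main}

\subsection{The substitution}

\begin{lemma}\label{lem:sub}
Let $c\in\R$, and let $v$ and $w>0$ be smooth functions on $(0,R)$ with
\begin{equation}\label{eq:vw}
(\rho w)'=v,\qquad (hv)'=c^2w^5h'.
\end{equation}
Then $p=v/w$ and $q=cw^2$ solve \eqref{eq:ode}.
\end{lemma}

\begin{proof}
The two equations say that $\rho w'/w=p-1$ and $v'/w=(q^2-p)h'/h$. Therefore
\[
\rho p'=\frac{\rho v'}{w}-p\,\frac{\rho w'}{w}=\frac{\rho h'}{h}(q^2-p)+p(1-p),\qquad \rho q'=2q\,\frac{\rho w'}{w}=2q(p-1).\qedhere
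\]
\end{proof}

\subsection{Instantons on \texorpdfstring{$P_1$}{P1}}

Put $H(\rho)=\int_0^\rho d\sigma/h(\sigma)$.

\begin{prop}\label{prop:P1}
For every $\lambda\ge0$, the functions
\begin{equation}\label{eq:P1}
p=\frac{\lambda\rho}{h\,(1+\lambda H)},\qquad q=0
\end{equation}
define a smooth invariant $G_2$-instanton on $P_1$ over $M$.
\end{prop}

\begin{proof}
Apply Lemma \ref{lem:sub} with $c=0$, $v=\lambda/h$ and $w=(1+\lambda H)/\rho$. The function $p$ is smooth on $I$ and vanishes at $0$, so Lemmas \ref{lem:ode} and \ref{lem:ext} apply.
\end{proof}

\subsection{Instantons on \texorpdfstring{$\Pid$}{Pid}}

\begin{prop}\label{prop:Pid}
For every $c\in[-1,1]$ there is a smooth invariant $G_2$-instanton on $\Pid$ over $M$ with $q(0)=c$. It depends continuously on $c$.
\end{prop}

\begin{proof}
Let $X$ be the set of continuous functions $w:I\to[0,1]$, with the complete metric $d(w,\tilde w)=\sup_I h^{-9}|w-\tilde w|$. For $w\in X$ define
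\begin{equation}\label{eq:K}
Vw(\rho)=\frac1{h(\rho)}\Big(1+c^2\int_0^\rho w^5h'\,d\sigma\Big),\qquad Kw(\rho)=\int_0^1Vw(s\rho)\,ds.
\end{equation}
Since $0\le c^2\int_0^\rho w^5h'\,d\sigma\le h-1$, we have $0<Vw\le1$, and hence $0<Kw\le1$. So $K$ maps $X$ to itself.

If $d(w,\tilde w)=\delta$, then $|w^5-\tilde w^5|\le5\delta h^9$, and so
\begin{equation}\label{eq:contract}
|Vw-V\tilde w|\le\frac{5\delta}{h}\int_0^\rho h^9h'\,d\sigma\le\frac\delta2\,h^9 .
\end{equation}
As $h$ is increasing, the same bound holds for $|Kw-K\tilde w|$. Thus $K$ is a contraction with constant $1/2$. Let $w=Kw>0$ be its fixed point, and put $v=Vw$.

If $w$ is $C^k$ on $I$, then $v$ is $C^{k+1}$, and so is $w=Kw$, by differentiation under the integral sign. Hence $v$ and $w$ are smooth on $I$, the endpoint $0$ included. By \eqref{eq:K},
$$
\rho w=\int_0^\rho v\,d\sigma,\qquad hv=1+c^2\int_0^\rho w^5h'\,d\sigma,\qquad v(0)=w(0)=1.
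$$
So \eqref{eq:vw} holds, and $p=v/w$, $q=cw^2$ is a smooth solution of \eqref{eq:ode} on $I$ with $p(0)=1$ and $q(0)=c$. Lemmas \ref{lem:ode} and \ref{lem:ext} give the instanton.

Replacing $c$ by $\tilde c$ changes the values of $K$ by at most $|c^2-\tilde c^2|$, so it moves the fixed point by at most $2|c^2-\tilde c^2|$. Hence $w,v,p,q$ are continuous in $c$, locally uniformly on $I$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\kappa>0$ be the value of $\dot H=\rho/(Ah)$ at $t=1/2$; this constant only serves to match the normalisation of \cite{Alo23}. Take $\theta^{x_1}$ from Proposition \ref{prop:P1} with $\lambda=x_1/\kappa$, and $\theta_{y_0}$ from Proposition \ref{prop:Pid} with $c=b_0y_0$. The members of each family are distinct, since $p'(0)=\lambda$ in the first and $q(0)=c$ in the second.
\end{proof}

\begin{remark}
The formulas and bounds of \cite{Alo23} can be read off. The logarithmic derivative of $\dot H$ is $F=-\dot A/A+1/A-A/B^2$. So $E(t)=\exp\int_{1/2}^tF\,d\tau$ equals $\dot H/\kappa$, and \eqref{eq:P1} becomes
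$$
\theta^{x_1}=\frac{x_1AE}{1+x_1\int_0^tE\,d\tau}\;\eta^+ .
$$
On $\Pid$, the value $c=0$ gives $v=1/h$ and $w=H/\rho$, that is, $\theta_0=AE\,(\int_0^tE\,d\tau)^{-1}\eta^+$. The values $c=\pm1$ give $v=w=1$ and the flat connections $\eta^+\pm\eta^-$. For all $|c|\le1$ we have $|q|\le|c|$, and also $0<p\le1$, because \eqref{eq:vw} implies $(\rho h(w-v))'=\rho wh'(1-q^2)\ge0$.
\end{remark}

\subsection{Uniqueness and the range of the parameters}\label{sec:unique}

\begin{prop}\label{prop:unique}
Consider a smooth $\SU(2)^3$-invariant $G_2$-instanton over $\{\rho<r\}$, where $0<r\le R$. On $P_1$, it is given by \eqref{eq:P1} for some $\lambda\in\R$. On $\Pid$, it has the form \eqref{eq:theta} and is determined by $q(0)$.
\end{prop}

\begin{proof}
The stabiliser of $(t,1)\in M^*$ is the diagonal $\SU(2)$. It acts on the tangent space as $\R\oplus\mathfrak{su}(2)\oplus\mathfrak{su}(2)$, and on the gauge algebra by the adjoint representation. By Schur's lemma, every invariant connection has the form \eqref{eq:theta}. Along the ray $(z,g)=(t,1)$, the formulas \eqref{eq:gauges} read
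$$
\theta=\frac pt\im dz+\frac{q-p}2\,dg,\qquad \tilde\theta=\frac{p-1}t\im dz+\frac{q-p}2\,dg .
$$
So $q$ extends continuously to $t=0$, as does $p/A$ on $P_1$ and $(p-1)/A$ on $\Pid$.

The computation in Lemma \ref{lem:sub} can be reversed. If $(p,q)$ solves \eqref{eq:ode} and $w>0$ solves $\rho w'=(p-1)w$, then $c=q/w^2$ is constant and \eqref{eq:vw} holds with $v=pw$.

On $P_1$ take $w=\rho^{-1}\exp\int_0^t(p/A)\,d\tau$. Then $\rho w\to1$ as $t\to0$. As $q=cw^2$ stays bounded, $c=0$. Thus $hv$ is a constant $\lambda$ and $\rho w=1+\lambda H$, which gives \eqref{eq:P1}.

On $\Pid$ take $w=\exp\int_0^t((p-1)/A)\,d\tau$. Then $v(0)=w(0)=1$ and $c=q(0)$, and integrating \eqref{eq:vw} gives $w=Kw$. On a compact interval $[0,r']\subset[0,r)$, any two such solutions take values in some $[0,L]$. For such functions the estimate \eqref{eq:contract}, with $h^N$ in place of $h^9$, gives $K$ the Lipschitz constant $5c^2L^4/(N+1)$. This is less than $1$ for large $N$, so the two solutions agree.
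\end{proof}

\begin{remark}\label{rem:range}
Alonso \cite{Alo23} raises the question of whether Theorem \ref{thm:main} is a classification. For general $A$ it is not.

Suppose that $A$ is bounded, say $A=\frac12\tanh t$. Then $\rho$ grows at least exponentially, so $J=\int_0^\infty (A^3/\rho)\,dt$ is finite; it does not depend on $b_0$. The equation $d\psi=0$ gives $4A^2B^2=b_0^2\rho h$, as the two sides have the same logarithmic derivative and the same leading term. Hence $\dot h=4A^3/(b_0^2\rho)$ and $h\le1+4J/b_0^2$. If $128c^2J\le b_0^2$, then $K$ preserves the functions with values in $[0,2]$, and it contracts them for the weight $h^N$ with $N$ large. So when $b_0^2>128J$, the proof of Proposition \ref{prop:Pid} also gives global instantons with $|y_0|>1/b_0$.

Suppose instead that $\int_1^\infty dt/A<\infty$, say $A=t/2+t^3$. Then $H<R<\infty$, and \eqref{eq:P1} is a global instanton for $-1/R\le\lambda<0$ as well. So the uniqueness assertion for $P_1$ in \cite[Theorem 4.5]{Alo23} must in general allow negative $x_1$.
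\end{remark}

\end{document}
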